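\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Sharp factorization formula]{On the Sharp Error Term in the Factorization Formula for Directed Polymers, up to the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider directed polymers on $\Z^{d+1}$, $d\ge3$, in an i.i.d.\ potential. We prove that the point-to-point partition function factorizes for end points at distance up to $t^\sigma$, for every $\sigma<1$, in the entire regime of weak disorder, the critical point included. We also find the exact exponent of the error term. Below the critical point the error is $t^{-\theta+o(1)}$, where $\theta$ is an explicit function of $\sigma$ and of the tail exponent of the limiting partition function. At the critical point it is $(\ln t)^{-d/(d+2)+o(1)}$, and this is also the rate at which the critical partition function converges to its limit.
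\end{abstract}

\maketitle

{\bf AMS classifiers:} 60K35, 60K37, 82B44, 60G42

\section{Introduction}

A directed polymer is a random walk whose paths are weighted by a random space-time potential at an inverse temperature $\beta$. In dimension $d\ge3$ and for small $\beta$, the polymer is diffusive and its normalized partition function has a positive limit. This was discovered by Imbrie and Spencer (\cite{IS}) and Bolthausen (\cite{Bol}). Comets and Yoshida (\cite{CY}) showed that this regime, called weak disorder, extends up to a critical value $\beta_c$, and Junk and Lacoin (\cite{JL24a,JL25}) proved that it contains $\beta_c$ whenever $\beta_c<\infty$. Second moments stay bounded only on a smaller interval, the $L^2$ region.

Sinai (\cite{Sin}, see also \cite{Var}) found that in the $L^2$ region a polymer pinned at both ends feels the potential only near those ends:
\begin{equation}\label{FF}
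Z_{x,s}^{y,t}=q_{t-s}(y-x)\big(Z_{x,s}^\infty Z_{-\infty}^{y,t}+\delta_{x,s}^{y,t}\big).
\end{equation}
Here $q$ is the random-walk kernel, and the error $\delta$ is small if $|y-x|=O(\sqrt{t-s})$. Hurth, Khanin, Navarro Lameda and Nazarov (\cite{HKNN}) extended \eqref{FF} to $|y-x|<(t-s)^\sigma$ for any $\sigma<1$. They work in the $L^2$ region and obtain an error $o((t-s)^{-\theta})$ for some small $\theta>0$. A semi-discrete version of their theorem is used in the study of global solutions to the stochastic heat equation (\cite{HKNa,HKNb}).

Two results go beyond the $L^2$ region. Junk (\cite{J23}) proved factorization for $\sigma<3/4$, and moment bounds for ballistic end points, provided that the partition function is bounded in $L^r$ for some $r>1+2/d$. This hypothesis fails at $\beta_c$. Very recently, Junk and Lacoin (\cite{JL26}) proved factorization for all $\beta\le\beta_c$, on the diffusive scale and without a rate. They conjecture that it holds for $|y-x|=o(t-s)$ when $\beta<\beta_c$, and they expect it to hold well beyond the diffusive scale at $\beta_c$.

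In this article we prove \eqref{FF} for all $\beta\le\beta_c$ and all $\sigma<1$, with upper and lower bounds on the error whose exponents match. In particular, the error decays like a power, as in \cite{HKNN}, if and only if $\beta<\beta_c$. We also prove the conjecture of \cite{JL26}. The largest part of the work goes into the rate of convergence of the partition function at $\beta_c$. To our knowledge no rate was known there; for the $L^2$ region see \cite{CL,CN}.

We add three remarks.

1. The results of Junk and of Junk and Lacoin collected in Theorem~A below are essential inputs. One of them is the main theorem of the preprint \cite{JL26}.

2. Several ideas are borrowed. The walk is tilted as in \cite{HKNN,J23}. Erasing the potential in a slice of time comes from \cite{J23,JL26}, and our Central Lemma is a quadratic variant of the recursion in \cite{JL26}. Lemma~\ref{lm:tilt} combines the perturbation around $\beta_c$ of Lacoin (\cite{Lac}) with a convexity argument in the spirit of \cite{J20}. The quadratic functional in Lemma~\ref{lm:gain} goes back to \cite{CH,Yos}. Lemma~\ref{lm:K} uses the idea of Gehring's lemma (\cite{Geh}) and a quantitative form of a finite-size argument from \cite{J23}. The critical exponent was suggested by an analogy with the model of Derrida and Retaux (\cite{DR}), which is not used in the proofs.

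3. We determine exponents, not constants. We also leave open how far beyond the scales $t^\sigma$ the formula remains valid at $\beta_c$.

The results are stated in Section~\ref{sec:setting}, and Section~\ref{sec:tools} collects basic estimates. In Section~\ref{sec:fact} we prove the factorization formula, taking the critical rate of convergence for granted. That rate is established, independently, in Section~\ref{sec:crit}. The appendices contain the estimates on transition probabilities and a hypercontractive inequality.

\textbf{Notation:} The Euclidean norm is $|\cdot|$, and $|\mu|_r$ is the $\ell^r$ norm of a function $\mu$ on $\Z^d$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Constants may depend on $d$, $\beta$, the law of the potential and fixed exponents, but not on time or space variables or on the tilt $\ph$. We put $g_n(x)=n^{-d/2}e^{-c|x|^2/n}$, where $c>0$ may change from line to line.

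\section{Setting and Main Result}\label{sec:setting}

Let $\gamma$ be the simple symmetric random walk on $\Z^d$, $d\ge3$, with $n$-step kernel $q_n(x)$. We write $\E_{x,s}$ for its expectation when $\gamma_s=x$. Let $(\xi(x,k))$ be i.i.d.\ non-constant random variables with law $Q$ and expectation $\av{\cdot}$, and put $\|X\|_r=\av{|X|^r}^{1/r}$ for $r>0$. We assume that $\av{e^{\beta\xi}}<\infty$ for all real $\beta$. Set
$$
\zeta=\frac{e^{\beta\xi}}{\av{e^{\beta\xi}}},\qquad h=\zeta-1,\qquad \lambda=\av{h^2},\qquad \alpha_d=\sum_{n\ge1}|q_n|_2^2 .
$$
The $L^2$ region is given by $\alpha_d\lambda<1$. The partition functions are
$$
Z_{x,s}^{y,t}=\E_{x,s}\Big[\prod_{j=s}^t\zeta(\gamma_j,j);\ \gamma_t=y\Big],\qquad
Z_{x,s}^t=\sum_yZ_{x,s}^{y,t},\qquad Z_s^{y,t}=\sum_xZ_{x,s}^{y,t}.
$$
The last two are martingales, with limits $Z_{x,s}^\infty$ and $Z_{-\infty}^{y,t}$. The supremum of the $\beta$ for which these limits are positive is $\beta_c\in(0,\infty]$. Throughout, $\beta$ is finite and $0<\beta\le\beta_c$.

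\subsection{Convergence to limiting partition functions}

For finitely supported $\mu\ge0$ let $W_n^\mu=\sum_x\mu(x)Z_{x,0}^n/\zeta(x,0)$. We always omit the superscript when $\mu=q_0$, the unit mass at the origin. Define
$$
p=\sup\Big\{r:\sup_n\|W_n\|_r<\infty\Big\},\qquad p_c=1+\frac2d,\qquad
\kappa_r=\frac d2-\frac{d+2}{2(r\wedge2)},\qquad\kappa=\kappa_p .
$$

\begin{theoremA}
\begin{enumerate}
\item {\rm(\cite[Theorem 2.1 and \S2.4]{JL24b}, \cite[\S\S2.1--2.2]{JL25})} One has $p\ge p_c$ and $Q(W_\infty>u)\asymp Q(\sup_nW_n>u)\asymp u^{-p}$ for $u\ge1$. If $\beta=\beta_c$, then $p=p_c$ and $\alpha_d\lambda>1$.
\item {\rm(\cite[Theorem 1 and Corollary 3]{JL26})} For $1\le r<p$ and $m=\lfloor t/4\rfloor$,
$$
\|Z_{0,0}^{y,t}\|_r\lesssim g_t(y),\qquad
\sup_y\big\|Z_{0,0}^{y,t}-q_t(y)Z_{0,0}^mZ_{t-m}^{y,t}\big\|_r=o(t^{-d/2}).
$$
\item {\rm(\cite{J22}, \cite[\S2.6]{JL24b})} Let $f\ge0$ be continuous, compactly supported and not identically zero, and let $\mu=n^{-d/2}f(\cdot/\sqrt n)$. For every $\eps>0$, $Q\big(\big|W_n^\mu-|\mu|_1\big|\ge n^{-\kappa-\eps}\big)\to1$.
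\end{enumerate}
\end{theoremA}

By part (1), in the $L^2$ region one has $p>2$ and $\kappa=(d-2)/4$. At $\beta_c$ one has $\kappa=0$, and the relevant scale turns out to be
$$
\ell(n)=\Big(\frac{\ln\ln n}{\ln n}\Big)^{d/(d+2)},\qquad n\ge3 .
$$

\begin{theorem}\label{thm:rate}
Let $0<r<p\wedge2$.
\begin{enumerate}
\item If $\beta<\beta_c$, then $\kappa>0$ and $\|W_\infty-W_n\|_r=n^{-\kappa+o(1)}$.
\item If $\beta=\beta_c$, then $\av{W_n^{1+2/d}}=(\ln n)^{1+o(1)}$ and
$$
(\ln n)^{-\frac d{d+2}-o(1)}\le\|W_\infty-W_n\|_r\lesssim\ell(n).
$$
\end{enumerate}
\end{theorem}

Once $\kappa>0$ is known, part (1) follows quickly from Theorem~A. The moment estimate in part (2) proves and sharpens the critical case of the conjecture on $\av{W_n^p}$ in \cite[\S2.5]{JL24b}.

\subsection{Factorization formula}

By translation invariance we start the polymer at $(0,0)$. We consider only end points with $q_t(y)>0$, and define $\delta=\delta_{0,0}^{y,t}$ by \eqref{FF}. Our main result is the following.

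\begin{theorem}\label{thm:main}
Let $\sigma\in(0,1)$, and let $0<r\le1$ satisfy $r<p/2$.
\begin{enumerate}
\item If $\beta<\beta_c$, then
$$
\sup_{|y|<t^\sigma}\|\delta_{0,0}^{y,t}\|_r=t^{-\theta+o(1)},\qquad
\theta=\min\{\kappa,\ 2\kappa(1-\sigma),\ 1-\sigma\}>0 .
$$
\item If $\beta=\beta_c$, then
$$
(\ln t)^{-\frac d{d+2}-o(1)}\le\sup_{|y|<t^\sigma}\|\delta_{0,0}^{y,t}\|_r\lesssim\ell(t).
$$
\end{enumerate}
\end{theorem}

The value $r=1/2$ is always allowed. In the $L^2$ region one may take $r=1$, and part (1) gives the optimal exponent in the theorem of \cite{HKNN}. For $d=3$ it is $\min\{1/4,(1-\sigma)/2\}$.

\begin{remark}
One cannot take $r=1$ when $\alpha_d\lambda>1$, because the two factors in \eqref{FF} are dependent (compare \cite[Remark 2]{JL26}). Indeed, by restricting the paths one finds
$\av{Z_{0,0}^\infty Z_{-\infty}^{0,2t}}\ge\av{(Z_{0,0}^{0,2t})^2}\gtrsim\max_y\av{(Z_{0,0}^{y,t})^2}^2$,
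and this grows exponentially, since $\av{W_t^2}$ does.
\end{remark}

Higher moments become available if the factors are truncated so as to be independent. For $1\le m\le t/3$ let
$$
\delta_m=Z_{0,0}^{y,t}/q_t(y)-Z_{0,0}^mZ_{t-m}^{y,t}.
$$

\begin{theorem}\label{thm:trunc}
\begin{enumerate}
\item Let $\beta<\beta_c$, $1\le r<p\wedge2$ and $0<\kappa'<\kappa$. There is $\rho>0$ such that, for $|y|\le\rho t$,
$$
\|\delta_m\|_r\lesssim m^{-\kappa'}+(|y|/t)^{2\kappa'}+(1+|y|)/t .
$$
\item Let $\beta<\beta_c$ and $1\le r<p$. If $|y|=o(t)$, and $m,m'\to\infty$ with $m+m'<t$, then $Z_{0,0}^{y,t}/q_t(y)-Z_{0,0}^mZ_{t-m'}^{y,t}\to0$ in $L^r$.
\item Let $\beta=\beta_c$, $1\le r<p_c$ and $\sigma\in(0,1)$. Then $\|\delta_m\|_r\lesssim\ell(m)$ for $|y|<t^\sigma$ and $m\ge3$.
\end{enumerate}
\end{theorem}

Part (2) is the conjecture in \cite[\S1.3]{JL26}.

\begin{remark}
In the $L^2$ region, the upper bound in Theorem~\ref{thm:main} needs only $\lambda<\infty$, as in \cite{HKNN}. Its proof, with $p$ replaced by $2$, uses only Theorem~A(2) for $r<2$ and the bound $\|W_\infty-W_n\|_2\lesssim n^{-(d-2)/4}$. In Sinai's orthogonal expansion, a term with $k$ time gaps has a gap of length at least $t/k$. Hence $\sum_y\av{(Z_{0,0}^{y,t})^2}\lesssim t^{-d/2}$ and $\av{(Z_{0,0}^{y,t})^2}\lesssim t^{-d}$. The first estimate gives the required bound. The second, interpolated with the $L^1$ results of \cite{HKNN}, gives Theorem~A(2).
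\end{remark}

\section{Transition Probabilities and Square Functions}\label{sec:tools}

\subsection{The tilted walk}

For $\ph\in\R^d$ with $|\ph|\le1$, let $\Phi=\frac1d\sum_j\cosh\ph_j$ and $q_n^\ph(x)=q_n(x)e^{\ph\cdot x}\Phi^{-n}$. This is the kernel of a random walk with drift $v=\nabla\ln\Phi$. By the inverse function theorem, if $|y|/t$ is small there is $\ph$ such that
\begin{equation}\label{eq:phi}
tv=y,\qquad|\ph|\asymp|y|/t .
\end{equation}

\begin{lemma}\label{lm:llt}
For $n\ge1$, $q_n^\ph(x)\lesssim g_n(x-nv)$. There is $C_\ph\asymp1$ such that, whenever $x_1+\dots+x_d$ and $n$ have the same parity,
$$
n^{d/2}q_n^\ph(x)=C_\ph+O\big((1+|x-nv|^2)/n\big).
$$
\end{lemma}

The proof is in Appendix~\ref{app:llt}.

\subsection{Martingale inequalities}

Let $1<r<\infty$, and let $(d_i)$ be martingale differences. We use the following facts, in which the constants are locally uniform in $r$.
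\begin{itemize}
\item[(M1)] $\|\sum d_i\|_r^{r\wedge2}\lesssim\sum\|d_i\|_r^{r\wedge2}$.
\item[(M2)] $\|\sum c_id_i\|_r\lesssim\sup|c_i|\,\|\sum d_i\|_r$ for real numbers $c_i$.
\item[(M3)] If $r\le2$, the $h_i$ are independent copies of $h$, and $(f_i)$ is predictable, then $\|\sum f_ih_i\|_r\asymp\|(\sum f_i^2)^{1/2}\|_r$.
\item[(M4)] If $r\le2$, $|z|\le3$ and $X=\sum c_ih_i$ with $\sum|c_i|\le3$, then $\av{X^2}\lesssim\av{|z+X|^r}-|z|^r$.
\end{itemize}
The first three follow from Burkholder's inequalities (\cite{Bur}). For the lower bound in (M3) one also applies Stein's inequality for conditional expectations (\cite{St}) to the variables $|f_ih_i|$. For (M4), note that $\av{X^4}\lesssim\av{X^2}$, so that $\av{X^2}\le2\av{X^2;|X|\le C}$, and that $|\cdot|^r$ is convex on $\R$ and strongly convex on bounded sets.

H\"older's inequality also gives the following principle. Let $0<r_1<r_2$ and $\eps_t\to0$. Then
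\begin{equation}\label{eq:interp}
\|X_t\|_{r_1}\ge\eps_t^{1+o(1)}\ \text{ and }\ \|X_t\|_{r_2}\le\eps_t^{1-o(1)}
\quad\Longrightarrow\quad\|X_t\|_r\ge\eps_t^{1+o(1)}\ \text{ for all }r>0 .
\end{equation}

\subsection{Square functions}

A site is a point $a=(x,k)$. For a set of times $I$, we write $a\in I$ if $k\in I$. Let $\F_k$ be generated by the potential in $(0,k]$. Let $\Pi_I$ denote averaging over the potential in $I$; in a partition function it replaces the weights in $I$ by $1$.

Let $G(a,b)$ be the point-to-point partition function from $a$ to a later site $b$, without the weights at $a$ and $b$. Put
$$
G_k^\mu(z)=G^\mu(z,k)=\sum_x\mu(x)G\big((x,0),(z,k)\big),\qquad w_k^\mu=G_k^\mu\,\zeta(\cdot,k),\qquad w_0^\mu=\mu .
$$
Then $G_k^\mu=q_1*w_{k-1}^\mu$ and
\begin{equation}\label{eq:mart}
W_n^\mu=|w_n^\mu|_1=|\mu|_1+\sum_{a\in(0,n]}G^\mu(a)h(a).
\end{equation}
A superscript $\ph$ indicates the same objects for the tilted walk. For $N\le\infty$ define
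$$
S_N^\mu=\Big(\sum_{1\le k\le N}|G_k^\mu|_2^2\Big)^{1/2},\quad D_r(n,N)=\|S_N^{q_n}\|_r,\quad
V_r(n)=\Big\|\Big(\sum_{k>n}|G_k|_2^2\Big)^{1/2}\Big\|_r .
$$
For $1<r<p\wedge2$, (M3) and Jensen's inequality for $\Pi_{(0,n]}$ give
\begin{equation}\label{eq:DV}
V_r(n)\asymp\|W_\infty-W_n\|_r,\qquad \|W_N^{q_n}-1\|_r\asymp D_r(n,N)\le V_r(n).
\end{equation}

\begin{lemma}\label{lm:comp}
Let $\mu\le Ag_n$, and let $\nu$ be a probability measure with $\nu(|x|\le2\sqrt n)\ge3/4$. Then $\|S_N^\mu\|_r\lesssim A\|S_N^\nu\|_r$, uniformly in $r\ge1$. In particular,
\begin{equation}\label{eq:doubling}
(1+m)^{d/2}D_r(m,N)\lesssim n^{d/2}D_r(n,N),\qquad0\le m\le n,\quad n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_n'$ be $g_n$ with $c$ replaced by $c/2$. Then $g_n\lesssim g_n'*\nu$ and $|g_n'|_1\lesssim1$. The map $\mu\mapsto\|S_N^\mu\|_r$ is monotone, sublinear and invariant under translations, which proves the first claim. For the second, take $\mu=q_m$ and $\nu=q_n$.
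\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(1)]
By Lemma~\ref{lm:hyper} in the appendix, $p>p_c$, that is, $\kappa>0$. We have
\begin{equation}\label{eq:gsum}
\sum_xg_k(x)^{r\wedge2}\lesssim k^{-1-(r\wedge2)\kappa_r}.
\end{equation}
Thus \eqref{eq:mart}, (M1) and Theorem~A(2) yield
\begin{equation}\label{eq:subrate}
\|W_\infty-W_n\|_r\lesssim n^{-\kappa_r},\qquad p_c<r<p .
\end{equation}
Since norms increase with $r$, we get $V_r(n)\le n^{-\kappa+o(1)}$ for $1<r<p\wedge2$. Theorem~A(3), (M3) and Lemma~\ref{lm:comp} give $D_r(n,n)\ge n^{-\kappa-o(1)}$. The claim follows from \eqref{eq:DV} and \eqref{eq:interp}, and so does
\begin{equation}\label{eq:slab}
\|W_n^{q_n}-1\|_1=n^{-\kappa+o(1)}.\qedhere
\end{equation}
\end{proof}

Finally, we measure the influence of the middle third $J_n=(n/3,2n/3]$. For fixed $1<r<p$ put
$$
E_n^\ph(x)=(1-\Pi_{J_n})G^\ph(x,n),\qquad e_n(\ph)=\sum_x\|E_n^\ph(x)\|_r .
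$$
The operator $1-\Pi_{J_n}$ annihilates the product in Theorem~A(2). Hence $\|E_n^0(x)\|_r$ is $o(n^{-d/2})$ uniformly in $x$, and it is also $\lesssim g_n(x)$. Therefore
\begin{equation}\label{eq:e}
\lim_{n\to\infty}e_n(0)=0 .
\end{equation}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:trunc}}\label{sec:fact}

Let $Y=(y,t)$, and let $\check W_m^\ph=1+\sum_{b\in[t-m,t)}G^\ph(b,Y)h(b)$ be the backward partition function. By reflection, $(\check W_m^\ph)_m$ has the law of $(W_m^\ph)_m$. Tilting does not change the bridge, so
$$
B:=\frac{G(Y)}{q_t(y)}=\frac{G^\ph(Y)}{q_t^\ph(y)},\qquad
\delta_m=\zeta(0,0)\,\zeta(Y)\,(B-W_m\check W_m),
$$
and the three factors of $\delta_m$ are independent. With the choice \eqref{eq:phi}, $Y$ is a typical end point of the tilted walk. We first show that the tilt does not destroy weak disorder before time $t$, and then that the potential far from both ends can be erased.

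\subsection{Stability under a small tilt}

Fix $1<r'<p$ and write $\bar r=r'\wedge2$. Put
$$
\eps=|\ph|^{1/r'}\Big(\sum_{j=1}^tj^{-1-\bar r\kappa_{r'}}\Big)^{1/\bar r},\qquad
\omega(k)=\eps+\sup_{i\ge k/2}\|W_\infty-W_i\|_{r'} .
$$

\begin{lemma}\label{lm:tilt}
If $\eps$ is small enough, then $\|W_l^\ph-W_k^\ph\|_{r'}\lesssim\omega(k)$ for $0\le k\le l\le t$. In particular, $\|W_l^\ph\|_{r'}\lesssim1$.
\end{lemma}

\begin{proof}
Let $\ph\ne0$ and $\eta=1-e^{-2|\ph|}$. Since $q_1^\ph\ge(1-\eta)q_1$, the tilted walk can be generated as follows. Each time is marked independently with probability $\eta$. The step has law $q_1$ at an unmarked time, and law $(q_1^\ph-(1-\eta)q_1)/\eta$ at a marked time. By the \emph{marks} we mean the marked times together with the steps taken at them. In this proof, norms refer to the joint law of the marks and the potential.

Let $\tilde W_n$ be the partition function of the walk conditioned on the marks. Its average over the marks is $W_n^\ph$, so it suffices to prove the bound for $\tilde W$. Let $\bar W_n$ be $\tilde W_n$ with the weights at marked times replaced by $1$. We use the frame that moves with the marked steps. Given the marks, the potential in this frame is i.i.d., and the walk stands still at marked times. Thus $(\bar W_n)$ is distributed as $(W_{N_n})$, where $N_n$ is the number of unmarked times in $(0,n]$.

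Write $\zeta=1+h$ at marked times and expand according to the first factor $h$:
$$
\tilde W_n-\bar W_n=\sum_{j=1}^n\sum_x\mathbf 1_{\{j\text{ marked}\}}\,\bar w_{j-1}(x)\,h(x,j)\,\tilde W_n^{x,j}.
$$
Here $\bar w_{j-1}$ is the end-point profile of $\bar W_{j-1}$, and $\tilde W_n^{x,j}$ is the copy of $\tilde W_{n-j}$ started at $(x,j)$. These terms are martingale differences if we first reveal the marks and the potential at unmarked times, and then the remaining sites backward in time.

By Theorem~A(2), the $L^{r'}$ norm of $\bar w_{j-1}(x)$ given the marks is $\lesssim(1+N_{j-1})^{-d/2}e^{-c|x|^2/j}$. As $N_{j-1}\ge(j-1)/2$ except with exponentially small probability, $\|\bar w_{j-1}(x)\|_{r'}\lesssim g_j(x)$. Let $A=\max_{n\le t}\|\tilde W_n\|_{r'}$, which is finite. The factors in each term are independent, so its norm is $\lesssim\eta^{1/r'}g_j(x)A$. By (M1) and \eqref{eq:gsum},
$$
\|\tilde W_n-\bar W_n\|_{r'}\lesssim\eps A,\qquad n\le t .
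$$
Hence $A\le C+C\eps A$, and $A\lesssim1$ for small $\eps$. Finally, $N_k<k/2$ has probability at most $2\eta$ by Markov's inequality, so $\|\bar W_l-\bar W_k\|_{r'}\lesssim\omega(k)$.
\end{proof}

\subsection{Erasing the potential in the middle}

\begin{lemma}[Central Lemma]\label{lm:central}
Let $1<r<r'<p$, and let $\eps$ be small enough.
\begin{enumerate}
\item For $n\le t$, $\|G^\ph(x,n)\|_r\lesssim g_n(x-nv)$.
\item For $m\le t^{1/4}$, $\|(1-\Pi_{(m,t-m)})G^\ph(x,t)\|_r\lesssim t^{-d/2}\big(\omega(m)+t^{-1/2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: widening a gap.} Let $0\le k'\le k<l\le l'\le n\le t$, with $l-k\ge n/20$. We claim that
\begin{equation}\label{eq:widen}
\|(\Pi_{(k,l)}-\Pi_{(k',l')})G^\ph(x,n)\|_{r'}\lesssim n^{-d/2}\,\omega\big(k'\wedge(n-l')\big).
\end{equation}
Expanding according to the last factor $h$ in $(k',k]$, we get
$$
(\Pi_{(k,l)}-\Pi_{(k',l)})G^\ph(x,n)=\sum_{a\in(k',k]}G^\ph(a)h(a)F(a),\qquad F(a)=\Pi_{(k',l)}G^\ph(a,(x,n)).
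$$
The variables $F(a)$ depend only on the potential in $[l,n)$. They contain at least $n/20$ free steps, so $0\le F(a)\lesssim n^{-d/2}U$, where $U$ is the backward partition function of length $n-l$ from $(x,n)$. Condition on the potential in $[l,n)$, and apply (M2) and Lemma~\ref{lm:tilt}. The norm of the sum is $\lesssim n^{-d/2}\|U\|_{r'}\|W_k^\ph-W_{k'}^\ph\|_{r'}\lesssim n^{-d/2}\omega(k')$. Widening to the right is symmetric, and \eqref{eq:widen} follows.

\emph{Step 2: opening a gap.} Let $n$ be large. Put $k=\lfloor n/2\rfloor$, $\Pi_1=\Pi_{J_k}$, $\Pi_2=\Pi_{k+J_{n-k}}$ and $\Pi_0=\Pi_{(n/10,\,9n/10)}$. As $\Pi_2\Pi_0=\Pi_0$,
$$
1=\Pi_0+\big[(1-\Pi_2)(\Pi_1-\Pi_0)+(\Pi_2-\Pi_0)\big]+(1-\Pi_1)(1-\Pi_2).
$$
Apply this identity to $G^\ph(x,n)$, and then apply $1-\Pi_{J_n}$. The first term vanishes. The second has $L^{r'}$ norm $\lesssim n^{-d/2}\omega(n/20)$ by \eqref{eq:widen}, and $L^1$ norm $\lesssim q_n^\ph(x)$. By interpolation, its $L^r$ norm is also $\lesssim\omega(n/20)^\vartheta g_n(x-nv)$ for some $\vartheta>0$. For the third term,
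$$
(1-\Pi_1)(1-\Pi_2)G^\ph(x,n)=\sum_zE_k^\ph(z)\,\zeta(z,k)\,E'(z,x),
$$
where the factors are independent and $E'(z,x)$ is a translate of $E_{n-k}^\ph(x-z)$. With $e_n=e_n(\ph)$ and $f_n=n^{d/2}\sup_x\|E_n^\ph(x)\|_r$, we obtain
\begin{equation}\label{eq:rec}
e_n\le C_1\omega(n/20)^\vartheta+C_1e_ke_{n-k},\qquad f_n\le C_1\omega(n/20)+C_1e_{n-k}f_k .
\end{equation}

\emph{Step 3: induction.} Let $e_*=1/(2C_1)$. Choose first $n_0$ large and then $\eps$ small, so that $C_1\omega(n_0/20)^\vartheta\le e_*/2$ and $e_n\le e_*$ for $n_0\le n\le2n_0$. This is possible by \eqref{eq:e}, because $e_n$ is continuous in $\ph$ and $|\ph|\le\eps^{r'}$. The first inequality in \eqref{eq:rec} then gives $e_n\le e_*$ for all $n_0\le n\le t$. The second becomes
$$
f_n\le C_1\omega(n/20)+\tfrac12f_{\lfloor n/2\rfloor},\qquad2n_0<n\le t .
$$
Thus $f_n\lesssim1$, and $\lfloor\frac12\log_2t\rfloor$ iterations give $f_t\lesssim\omega(\sqrt t/20)+t^{-1/2}$. Widening $J_t$ to $(m,t-m)$ by \eqref{eq:widen} proves (2). Widening $J_n$ to $(0,n)$ shows that $\|G^\ph(x,n)\|_r\lesssim n^{-d/2}$. We apply this with an exponent in $(r,r')$ in place of $r$ and interpolate with $\av{G^\ph(x,n)}=q_n^\ph(x)$ to get (1).
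\end{proof}

\subsection{Upper bounds}

We may assume that $t$ is large. Choose $\ph$ by \eqref{eq:phi}, so that $q_t^\ph(y)\asymp t^{-d/2}$, and write $\Pi=\Pi_{(m,t-m)}$.

\begin{proof}[Proof of Theorem~\ref{thm:trunc}(1) and (2)]
If $r'>p_c$, then $\eps\lesssim|\ph|^{1/r'}$ uniformly in $t$. Since $p>p_c$, for every $r<p$ there is $\rho>0$ such that Lemma~\ref{lm:central}(1) applies whenever $|y|\le\rho t$.

For part (1), increase $r<p\wedge2$ so that $\kappa_r\ge\kappa'$ and $\kappa_r\notin\{\frac12,1\}$. We may assume that $m|\ph|^2\le1$, because by \eqref{eq:subrate} reducing $m$ to $\lfloor|\ph|^{-2}\rfloor$ changes $\delta_m$ by $O(|\ph|^{2\kappa_r})$ in $L^r$. There are three errors to estimate.

\emph{The middle.} We have $(1-\Pi)G^\ph(Y)=\sum_{a\in(m,t-m)}G^\ph(a)h(a)\,\Pi G^\ph(a,Y)$. Given the potential in $[t-m,t)$, this is a sum of martingale differences. By (M1), Lemma~\ref{lm:central}(1) and \eqref{eq:gsum},
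$$
\|B-\Pi B\|_r^r\lesssim\sum_{m<k<t-m}\big(k\wedge(t-k)\big)^{-1-r\kappa_r}\lesssim m^{-r\kappa_r}.
$$

\emph{The ends.} Put $X_a=1$ for $a=(0,0)$ and $X_a=G^\ph(a)h(a)$ for $a\in(0,m]$. Put $\check X_b=1$ for $b=Y$ and $\check X_b=G^\ph(b,Y)h(b)$ for $b\in[t-m,t)$. Writing $q^\ph(x,k)=q_k^\ph(x)$, we have
$$
\Pi B-W_m^\ph\check W_m^\ph=\sum_{a,b}X_a\Big(\frac{q^\ph(b-a)}{q^\ph(Y)}-1\Big)\check X_b .
$$
Let $\pi(x,k)=1+k+|x-kv|^2$. By Lemma~\ref{lm:llt}, the bracket is $O((\pi(a)+\pi(Y-b))/t)$ whenever $X_a\check X_b\ne0$. We apply (M1) in $a$ and then in $b$, and use $\sum_a\|X_a\|_r^r\lesssim1$. The $r$th moment of the sum is then
$$
\lesssim t^{-r}\sum_a\pi(a)^r\|X_a\|_r^r\lesssim t^{-r}\sum_{k=1}^mk^{r(1-\kappa_r)-1}\lesssim(t^{-1}+m^{-\kappa_r})^r .
$$

\emph{The tilt.} We have $G^\ph(x,k)=G(x,k)e^{\ph\cdot x}\Phi^{-k}$. If $k|\ph|^2\le1$, then $|e^{\ph\cdot x}\Phi^{-k}-1|\,g_k(x)\lesssim|\ph|\sqrt k\,g_k(x)$. Therefore
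$$
\|W_m^\ph-W_m\|_r^r\lesssim|\ph|^r\sum_{k=1}^mk^{r(1/2-\kappa_r)-1}\lesssim(|\ph|+m^{-\kappa_r})^r,
$$
and the same holds for $\check W$. Adding the three errors proves (1).

For part (2), choose $r<r''<p$. By Lemma~\ref{lm:central}(1), the difference in question is bounded in $L^{r''}$. It tends to zero in $L^1$ by part (1) and \eqref{eq:subrate}, and hence in $L^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}(3)]
We may take $r>1$. Since $\kappa_{r'}\uparrow0$ as $r'\uparrow p_c$, we can choose $r'\in(r,p_c)$ such that $\eps\lesssim t^{(\sigma-1)/r'-\kappa_{r'}}\le t^{-c}$. Let first $m=\lfloor t^{(1-\sigma)/4}\rfloor$. By Theorem~\ref{thm:rate}(2), $\omega(m)\lesssim\ell(t)$, so Lemma~\ref{lm:central}(2) gives $\|B-\Pi B\|_r\lesssim\ell(t)$.

With respect to two independent simple walks, the first and last $m$ steps of the bridge have density $q_{t-2m}(\gamma_{t-m}-\gamma_m)/q_t(y)$. Expressing this through $q^\ph$ and using Lemma~\ref{lm:llt}, we see that it equals $1+O(m|\ph|+m^2/t)$. Hence $|\Pi B-W_m\check W_m|\lesssim t^{-c}W_m\check W_m$, and $\|\delta_m\|_r\lesssim\ell(t)$. Passing to any other $m$ costs $O(\ell(m))$, again by Theorem~\ref{thm:rate}(2).
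\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Take $m=\lfloor t/3\rfloor$. Since $2r<p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|\delta-\delta_m\|_r\lesssim\|W_\infty-W_m\|_{2r}.
\end{equation}
The right side is at most $t^{-\kappa+o(1)}$ if $\beta<\beta_c$, by \eqref{eq:subrate}, and it is $\lesssim\ell(t)$ if $\beta=\beta_c$. It remains to apply Theorem~\ref{thm:trunc}.
\end{proof}

\subsection{Lower bounds}

There are two sources of error: the potential after time $t$, and the drift of the bridge.

\subsubsection*{The potential after time $t$}
Let $\eps_t=t^{-\kappa}$ if $\beta<\beta_c$, and $\eps_t=(\ln t)^{-d/(d+2)}$ if $\beta=\beta_c$. Resample the potential after time $t$, and mark the resulting variables with a prime. Put
$$
U=\big(1\wedge\zeta(0,0)\big)\big(1\wedge Z_{-\infty}^{y,t}\big),\qquad X=U(W_\infty-W_\infty').
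$$
Then $|X|\le|\delta-\delta'|$, so $\|X\|_r\lesssim\|\delta\|_r$. Fix $1<r_1<r_2<p\wedge2$. Clearly $\|X\|_{r_2}\lesssim V_{r_2}(t)$. The variables $U$ and $G(a)$ are increasing in the potential. By Jensen's inequality, (M3) and the Harris inequality,
$$
\|X\|_{r_1}\ge\|U(W_\infty-W_t)\|_{r_1}\gtrsim\Big\|U\Big(\sum_{k>t}|G_k|_2^2\Big)^{1/2}\Big\|_{r_1}\ge\|U\|_{r_1}V_{r_1}(t)\gtrsim V_{r_1}(t).
$$
Theorem~\ref{thm:rate} and \eqref{eq:interp} now give $\|\delta\|_r\ge\eps_t^{1+o(1)}$ for every $y$. This proves the lower bound at $\beta_c$, and also for $\beta<\beta_c$ when $\theta=\kappa$.

\subsubsection*{The drift}
Suppose that $\beta<\beta_c$ and $\theta<\kappa$. Take $m=\lfloor t/3\rfloor$, and take $y$ on a coordinate axis with $|y|\sim t^\sigma/2$. By \eqref{eq:CS}, \eqref{eq:interp} and Theorem~\ref{thm:trunc}(1), it suffices to show that $\|\delta_m\|_1\ge t^{-\theta-o(1)}$.

Let $e=y/|y|$, and let $\pi_\pm$ be the probability that the first step of the bridge is $\pm e$. The steps are exchangeable, so $\pi_+-\pi_-=|y|/t$. The conditional expectation of $\delta_m$ given $\xi(\pm e,1)$ is $(\pi_\pm-\frac1{2d})h(\pm e,1)$. Hence $\|\delta_m\|_1\gtrsim t^{\sigma-1}$.

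There remains the case $\theta=2\kappa(1-\sigma)$, in which $\sigma>1/2$. For small $\eta>0$ let $n=\lfloor t^{2(1-\sigma)+\eta}\rfloor$, $L=\sqrt n\,t^{\eta/4}$ and $\Lambda=[-L,L]^d\times(n,2n]$. Conditioning on the potential in $\Lambda$ gives
$$
\av{\delta_m\mid\Lambda}=\av{B\mid\Lambda}-\av{W_{2n}\mid\Lambda}.
$$
In $L^1$, the first term differs from $1$ by at most twice the probability that the bridge visits $\Lambda$. The second differs from $\Pi_{(0,n]}W_{2n}$ by at most twice the probability that the simple walk leaves $[-L,L]^d$ by time $2n$. The bridge is the tilted walk conditioned on an event of probability $\asymp t^{-d/2}$, and $n|v|\asymp\sqrt n\,t^{\eta/2}$. By Hoeffding's inequality, both probabilities decay faster than any power of $t$. As $\Pi_{(0,n]}W_{2n}$ has the law of $W_n^{q_n}$, \eqref{eq:slab} yields $\|\delta_m\|_1\ge n^{-\kappa-o(1)}$. Letting $\eta\to0$ completes the proof of Theorem~\ref{thm:main}. \qed

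\section{The Critical Rate: Proof of Theorem \ref{thm:rate}(2)}\label{sec:crit}

In this section $\beta=\beta_c$, so that $p=p_c\le5/3$ and $\alpha_d\lambda>1$. We set $K_n=\av{W_n^p}$ and $W_n^*=\max_{k\le n}W_k$. The upper bound holds because $V_r(n^2)^p\lesssim1/K_n$, while criticality forces $K_n$ to grow. The lower bound comes from a difference inequality for $V_r(2^i)$.

\subsection{Two estimates for square functions}

\begin{lemma}\label{lm:smooth}
For $1<r<p$ and $1\le n<N\le\infty$, $\|W_N-W_n\|_r\lesssim D_r(n,N)$.
\end{lemma}

\begin{proof}
Let $A=n^{d/2}D_r(n,N)$ and $F(k)=\|W_{k+N-n}-W_k\|_r$ for $1\le k\le n$. By (M3) and \eqref{eq:doubling}, $F(k)\lesssim D_r(0,N)\lesssim A$. For large $k$, put $l=\lceil k/2\rceil$ and write
$$
W_{k+N-n}-W_k=\sum_xG(x,l)\zeta(x,l)X_x,
$$
where $X_x$ is independent of $\F_l$ and $\|X_x\|_r=F(\lfloor k/2\rfloor)$. Applying $1-\Pi_{J_l}$ gives a variable of norm $\lesssim e_l(0)F(\lfloor k/2\rfloor)$.

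Let $i+1,\dots,i+j$ be the integers in $J_l$, so that $j\asymp k$. Applying $\Pi_{J_l}$ gives $\sum_zw_i(z)X_z'$, where the $X_z'$ are independent of $\F_i$ and distributed as an increment of $W^{q_j}$ within $[0,N]$. By Minkowski's inequality given $\F_i$, this has norm $\lesssim\|W_i\|_rD_r(j,N)\lesssim k^{-d/2}A$. By \eqref{eq:e}, there is a constant $k_0$ such that
$$
k^{d/2}F(k)\le CA+\tfrac12\lfloor k/2\rfloor^{d/2}F(\lfloor k/2\rfloor),\qquad k_0\le k\le n .
$$
Induction gives $n^{d/2}F(n)\lesssim A$.
\end{proof}

Let $M_n^\mu=\sup_{1\le k\le n}|G_k^\mu|_2$. We append $[L]$ to $G$, $w$, $W$, $S$ or $M$ to indicate that only paths staying in $[-L,L]^d$ from time $0$ on are counted.

\begin{lemma}\label{lm:gain}
Let $1<r<r'\le2$ and $1\le n,m,L\le\infty$. Then
\begin{equation}\label{eq:gain}
\|S_n^\mu\|_r\lesssim\|M_n^\mu\|_r,\qquad
\|M_n^\mu[L]\|_r\,\|S_m[L]\|_{r'}\le\Big(\frac{r'}{r'-r}\Big)^{1/r}\|S_{n+m}^\mu[2L]\|_{r'} .
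\end{equation}
\end{lemma}

\begin{proof}
Choose $T$ with $\lambda\sum_{j=1}^T|q_j|_2^2=1+c>1$, and let $H(w)=\sum_{j=1}^T|q_j*w|_2^2$. Then
$$
\av{H(w_k^\mu)\mid\F_{k-1}}=H(G_k^\mu)+(1+c)|G_k^\mu|_2^2\ge H(w_{k-1}^\mu)+c|G_k^\mu|_2^2 .
$$
Let $\tau\ge1$ be a bounded stopping time. Separating the sites with $\zeta>A$, and summing their contribution over all times up to $\tau$, we get
$$
c\av{(S_\tau^\mu)^2}\le T\av{|w_\tau^\mu|_2^2}\le TA^2\av{(M_\tau^\mu)^2}+T\av{\zeta^2;\zeta>A}\av{(S_\tau^\mu)^2}.
$$
For large $A$ this gives $\av{(S_\tau^\mu)^2}\lesssim\av{(M_\tau^\mu)^2}$. The process $M^\mu$ is predictable and increasing. By Lenglart's inequality (\cite{Len}), such a domination at all bounded stopping times passes to the powers $r/2<1$. This is the first claim.

For the second, let $\tau+1$ be the first $k$ with $|G_k^\mu[L]|_2>u$. Then $\tau$ is a stopping time. On the event $\{M_n^\mu[L]>u\}$ we have $\tau<n$, and $w=w_\tau^\mu[L]$ satisfies $|w|_2>u$. Let $S^x$ be the translate of $S_m[L]$ to $(x,\tau)$. Dropping the cross terms in the square and using concavity, we obtain
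$$
S_{n+m}^\mu[2L]^{r'}\ge\Big(\sum_xw(x)^2(S^x)^2\Big)^{r'/2}\ge u^{r'}\sum_x\frac{w(x)^2}{|w|_2^2}(S^x)^{r'} .
$$
The $S^x$ are independent of $\F_\tau$. Hence $u^{r'}Q(M_n^\mu[L]>u)\av{S_m[L]^{r'}}\le\av{S_{n+m}^\mu[2L]^{r'}}$, and integration in $u$ completes the proof.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lm:K}
For large $n$, $K_n\gtrsim\ln n/\ln\ln n$.
\end{lemma}

\begin{proof}
Let $K=K_n$, $\eta=c_0/K$ and $r=p+\eta$, where $c_0\le1/(2d)$ is a small constant. Then $r\in[p,11/6]$, and all constants below are uniform in $r$.

\emph{Step 1: $\av{W_n^r}\le2K$.} By Jensen's inequality, $\av{W_n^p\mid\F_k}\le KW_k^p$. Therefore
$$
\av{W_n^r}\le\av{W_n^p(W_n^*)^\eta}\le K+K\sum_{k=1}^n\big\langle W_k^p\big((W_k^*)^\eta-(W_{k-1}^*)^\eta\big)\big\rangle .
$$
If $W_k\le2W_{k-1}$, the $k$th integrand is at most $4\eta((W_k^*)^r-(W_{k-1}^*)^r)$. Otherwise it is at most
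$$
\eta W_k^r\ln(W_k/W_{k-1})\lesssim\eta W_{k-1}^{r-2}(W_k-W_{k-1})^2,
$$
and by (M4) the right side has expectation $\lesssim\eta\av{W_k^r-W_{k-1}^r}$. Both bounds telescope. With Doob's inequality we get $\av{W_n^r}\le K+Cc_0\av{W_n^r}$, and we choose $c_0\le1/(2C)$.

\emph{Step 2: a time at which the profile is spread out.} By H\"older's inequality,
$$
\sum_{k=1}^n|G_k|_r^r\le S_n^{2r-2}(nW_n^*)^{2-r}.
$$
By Step 1, (M3) and Doob's inequality, the expectation of the right side is $\lesssim Kn^{2-r}$. So there is $T\le n$ with $\av{|w_T|_r^r}\lesssim Kn^{-2/d}$. Young's inequality gives $|w_T*q_j|_r\le\min\{|w_T|_r,W_T|q_j|_r\}$. Splitting the following sum at $j=n^{1/d}$, we find
$$
\Sigma:=\sum_{j\ge1}\av{|w_T*q_j|_r^r}\lesssim K\sum_{j\ge1}\min\{n^{-2/d},j^{-1-\eta d/2}\}\lesssim K^2n^{-\eta/2}.
$$

\emph{Step 3: criticality.} For $N>T$, expand according to the first factor $h$ after time $T$:
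$$
W_N=W_T+\sum_{j=1}^{N-T}\sum_x(w_T*q_j)(x)\,h(x,T+j)\,W^{x,j},
$$
where $W^{x,j}$ is the translate of $W_{N-T-j}$ to $(x,T+j)$. Given $\F_T$, these are martingale differences backward in time. By (M1), $\av{W_N^r}\le CK+C\Sigma\av{W_N^r}$. Since $r>p$, the left side is unbounded in $N$, which forces $C\Sigma\ge1$. Thus $n^{c_0/(2K)}\lesssim K^2$, that is, $K\ln(CK)\gtrsim\ln n$.
\end{proof}

Now let $1<r<r'<p$. The probability measure $w_n/W_n$ is supported in $\{|x|\le n\}$. Applying Lemma~\ref{lm:comp} given $\F_n$, with $\mu=q_{n^2}$, we get
$$
\|W_n\|_{r'}\,D_{r'}(n^2,\infty)\lesssim\|S_\infty\|_{r'} .
$$
By Lemma~\ref{lm:smooth}, and Lemma~\ref{lm:gain} with all three parameters infinite,
$$
V_r(n^2)\lesssim D_r(n^2,\infty)\lesssim D_{r'}(n^2,\infty)/\|S_\infty\|_{r'}\lesssim1/\|W_n\|_{r'} .
$$
The constants stay bounded as $r'\uparrow p$. Hence
\begin{equation}\label{eq:VK}
V_r(n^2)\lesssim K_n^{-1/p}.
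\end{equation}
Since $V_r$ is decreasing and $1/p=d/(d+2)$, Lemma~\ref{lm:K} gives $V_r(n)\lesssim\ell(n)$.

\subsection{The lower bound}

The next lemma says that if $W$ converges quickly, then it also reaches its large values quickly.

\begin{lemma}\label{lm:fast}
For $1<r<p$ and $1\le m\le n\le L^2$,
$$
\av{S_n[L]^p}\gtrsim\min\{V_r(m)^{-r},(n/m)^{1/2}\}.
$$
\end{lemma}

\begin{proof}
Weak $L^p$ is normable, so Theorem~A(1) gives $Q(\sup_kW_k^\mu>u)\lesssim(|\mu|_1/u)^p$ for all $\mu$. We first show that, for every probability measure $\nu$ and every $u\ge1$,
\begin{equation}\label{eq:late}
Q\Big(W_m^\nu<2,\ \sup_{k>m}W_k^\nu>3u\Big)\lesssim V_r(m)^ru^{-p}.
\end{equation}
Let $\tau$ be the first $k>m$ with $W_k^\nu>3$, and let $\mathcal A=\{W_m^\nu<2,\tau<\infty\}$. By the Markov property at $\tau$, the left side is $\lesssim u^{-p}\av{(W_\tau^\nu)^p;\mathcal A}$. On $\mathcal A$ we have $(W_\tau^\nu)^p\le9(W_\tau^\nu-W_m^\nu)^2$. By orthogonality, and by (M4) with $z=W_{k-1}^\nu-W_m^\nu$,
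$$
\av{(W_\tau^\nu-W_m^\nu)^2;\mathcal A}\le\sum_{k>m}\av{(W_k^\nu-W_{k-1}^\nu)^2;\ W_m^\nu<2,\ k\le\tau}\lesssim\av{|W_\infty^\nu-W_m^\nu|^r}.
$$
By Minkowski's inequality this is $\lesssim V_r(m)^r$, which proves \eqref{eq:late}.

Let $J_*$ be $c_0$ times the minimum in the lemma, with $c_0$ small. As $S_n[L]\ge|q_1|_2$, we may assume that $J_*\ge1$. Fix an integer $1\le J\le J_*$ and put $u=2^J$. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first $k>\tau_j$ with $W_k\ge2W_{\tau_j}$. On the event $\mathcal B=\{W_\infty^*>3u,\ W_{Jm}^*<u\}$ there is $j<J$ with $\tau_j\le jm$ and $\tau_{j+1}>\tau_j+m$. Applying \eqref{eq:late} at time $\tau_j$, we obtain
$$
Q(\mathcal B)\lesssim\frac{V_r(m)^r}{u^p}\sum_j\av{W_{\tau_j}^p;\ \tau_j<\infty,\ W_{\tau_j}<u}
\lesssim\frac{V_r(m)^r}{u^p}\av{(W_\infty^*\wedge u)^p}\lesssim\frac{JV_r(m)^r}{u^p}.
$$
Here we used the geometric growth of $W_{\tau_j}$ and Theorem~A(1). For small $c_0$, the lower bound in Theorem~A(1) yields $Q(W_{Jm}^*\ge u)\gtrsim u^{-p}$.

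We have $Jm\le n$ and $L^2/(Jm)\ge J/c_0^2$. The submartingale $W_k-W_k[L]$ has mean at most $2de^{-J/(2c_0^2)}$ at time $Jm$. By Doob's inequality, for small $c_0$,
$$
Q\Big(\max_{k\le n}W_k[L]\ge2^J-1\Big)\gtrsim2^{-pJ}.
$$
This holds for all $J\le J_*$, so $\av{\max_{k\le n}W_k[L]^p}\gtrsim J_*$. Finally, $W_k[L]\le1+\sum_{a\in(0,k]}G[L](a)h(a)$. Doob's inequality and (M3) bound the last moment by $C\av{S_n[L]^p}$.
\end{proof}

In the next lemma, a norm of order $r<p$ controls a norm of order $p$. The reason is that space-time contains many independent boxes.

\begin{lemma}\label{lm:box}
For $1<r<p$ and integers $L\ge\sqrt n$,
$$
\|S_{L^2}^{q_n}[L]\|_p\lesssim(L^2/n)^{d/2}V_r(n).
$$
\end{lemma}

\begin{proof}
Put $X=S_{L^2}^{q_n}[L]$ and $S=(\sum_{k>n}|G_k|_2^2)^{1/2}$. Consider the disjoint boxes
$$
\Lambda=(x,k)+[-L,L]^d\times(0,L^2],\qquad k=n+2jL^2,\quad j\ge j_0,\quad x\in4L\Z^d,\quad|x|\le L\sqrt j .
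$$
There are $\gtrsim j^{d/2}$ of them for each $j$. If $j_0$ is a large constant, the local limit theorem gives $q_k(x+z)\gtrsim(n/(jL^2))^{d/2}q_n(z)$ for $z\in[-L,L]^d$.

Keep in $S$ only the sites of $\Lambda$ and the paths that stay in $x+[-L,L]^d$ from time $k$ on. The result is a convex increasing function of $w_k$, which has mean $q_k$ and is independent of the potential in $\Lambda$. By Jensen's inequality,
$$
\av{S\mid\Lambda}\gtrsim\big(n/(jL^2)\big)^{d/2}X_\Lambda,
$$
where the $X_\Lambda$ are independent copies of $X$.

Enumerate the boxes, and let $S^*=\sup_i\av{S\mid\Lambda_1,\dots,\Lambda_i}$. By independence, $\av{S\mid\Lambda_i}\le\av{S^*\mid\Lambda_i,\Lambda_{i+1},\dots}$. Two applications of Doob's inequality give $\|\sup_i\av{S\mid\Lambda_i}\|_r\lesssim V_r(n)$. Let $A=C(L^2/n)^{d/2}V_r(n)$ with $C$ large. Then, with probability at least $1/2$, none of the independent events $\{X_\Lambda>Aj^{d/2}\}$ occurs. Their probabilities therefore sum to at most $\ln2$, and
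$$
\sum_{j\ge j_0}j^{d/2}\,Q(X>Aj^{d/2})\lesssim1 .
$$
This says that $\av{(X/A)^{1+2/d}}\lesssim1$.
\end{proof}

We now combine these estimates. Fix $1<r_0\le r<p$, $R\ge2$ and $L=\lceil R\sqrt n\,\rceil$. The variable $U=W_{2n}^{q_n}-W_{2n}^{q_n}[L]\ge0$ has mean $\lesssim e^{-cR^2}$ and is bounded in $L^{r'}$ for $r<r'<p$. Hence $\|U\|_r\lesssim e^{-cR^2}$. For $k\le2n$ we have $|G_k^{q_n}-G_k^{q_n}[L]|_1\le\av{U\mid\F_{k-1}}$. Lemmas~\ref{lm:smooth} and~\ref{lm:gain} and Doob's inequality give
$$
\|W_{2n}-W_n\|_r\lesssim\|M_{2n}^{q_n}[L]\|_r+e^{-cR^2}\lesssim\frac{\|S_{3n}^{q_n}[2L]\|_p}{\|S_n[L]\|_p}+e^{-cR^2}.
$$
By Lemmas~\ref{lm:fast} and~\ref{lm:box}, for $1\le m\le n$,
\begin{equation}\label{eq:key}
\|W_{2n}-W_n\|_r\lesssim R^d\,V_{r_0}(n)\Big(V_r(m)^r+(m/n)^{1/2}\Big)^{1/p}+e^{-cR^2}.
\end{equation}

Put $u_i=V_r(2^i)^r$ and $\vartheta=r/p\in(\frac12,1)$. The sequence $(u_i)$ is positive and decreasing, and $u_i\le i^{-\vartheta+o(1)}$ by the upper bound. Lemma~\ref{lm:smooth}, \eqref{eq:doubling} and \eqref{eq:DV} show that $u_{i-k}\lesssim2^{kd}u_i$. By (M3) and the subadditivity of $x^{r/2}$, $u_i-u_{i+1}\lesssim\|W_{2^{i+1}}-W_{2^i}\|_r^r$. We take $R=\ln(1/u_i)$ in \eqref{eq:key} and obtain, for large $i$ and $0\le k\le i$,
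\begin{equation}\label{eq:diff}
u_i-u_{i+1}\lesssim\ln^{2d}(1/u_i)\,V_{r_0}(2^i)^r\,\big(u_{i-k}+2^{-k/2}\big)^\vartheta+u_i^{10}.
\end{equation}
We use this inequality three times.

First take $r_0=r$ and $k=\lfloor\frac1{2d}\log_2(1/u_i)\rfloor$. Then $k\le i$ for large $i$, since $u_i\gtrsim2^{-id}$, and $u_{i-k}+2^{-k/2}\lesssim u_i^{1/(4d)}$. Thus $u_i-u_{i+1}\lesssim u_i^{1+\eta}$ with $\eta=1/(8d)$, so the sequence $u_i^{-\eta}$ has bounded increments. From now on let $k=\lceil2\log_2(1/u_i)\rceil$. It follows that $k=O(\ln i)$ and $u_{i-k}^{-\eta}\ge u_i^{-\eta}-Ck\ge\frac12u_i^{-\eta}$ for large $i$. Hence $u_{i-k}+2^{-k/2}\lesssim u_i$.

Next take $r_0=r$ with this new $k$. We get $u_i-u_{i+1}\le u_i^{1+\vartheta-o(1)}$. So $u_i^{-\eta'}$ has bounded increments for every $0<\eta'<\vartheta$, and
$$
u_i\ge i^{-1/\vartheta-o(1)}.
$$

Finally, fix any $r_0\in(1,p)$ and let $r$ be close to $p$. Let $i'$ be the first index with $u_{i'}\le u_i/2$. The two bounds on $(u_i)$ give $i'\le i^{1/\vartheta^2+o(1)}$. Summing \eqref{eq:diff} over the indices in $[i,i')$, we obtain
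$$
u_i\lesssim i'\big(V_{r_0}(2^i)^r\,u_i^{\vartheta-o(1)}+u_i^{10}\big).
$$
The last term is negligible, because $i'u_i^9\to0$. Therefore
$$
V_{r_0}(2^i)^r\ge i^{-1/\vartheta^2-(1-\vartheta)/\vartheta-o(1)}.
$$
Letting $r\uparrow p$, so that $\vartheta\uparrow1$, we conclude that $V_{r_0}(n)\ge(\ln n)^{-1/p-o(1)}$. Exponents $r_0\le1$ are covered by \eqref{eq:DV} and \eqref{eq:interp}. By \eqref{eq:VK} we also get $K_n\le(\ln n)^{1+o(1)}$. Together with Lemma~\ref{lm:K}, this completes the proof of Theorem~\ref{thm:rate}. \qed

\appendix

\section{Proof of the estimates for transition probabilities}\label{app:llt}

We prove Lemma~\ref{lm:llt}. Let $\psi$ be the characteristic function of a centered step of the tilted walk, and let $\Gamma$ be its covariance matrix. Uniformly in $|\ph|\le1$, $\Gamma$ is positive definite, and $|\psi|$ is bounded away from $1$ outside any neighborhood of the points $0$ and $(\pi,\dots,\pi)$ of the torus (see \cite[Appendix A]{HKNN}). Under the parity condition these two points contribute equally to the inversion formula. So, for a small constant $\eta>0$,
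$$
q_n^\ph(x)=\frac2{(2\pi)^d}\int_{|u|\le\eta}|\psi(u)|^n\cos\big(n\arg\psi(u)-u\cdot(x-nv)\big)\,du+O(e^{-cn}).
$$
Here $\ln|\psi(u)|=-\frac12u\cdot\Gamma u+O(|u|^4)$ and $\arg\psi(u)=O(|u|^3)$. The integrand therefore equals
$$
e^{-\frac n2u\cdot\Gamma u}+O\Big(e^{-cn|u|^2}\big(n|u|^4+n^2|u|^6+|u|^2|x-nv|^2\big)\Big).
$$
Integration gives the expansion, with $C_\ph=2(2\pi)^{-d/2}(\det\Gamma)^{-1/2}$.

The same formula shows that $q_n^\ph(x)\lesssim n^{-d/2}$. A path ending at $x$ deviates from its mean by at least $|x-nv|/2$ during one of the two halves of $[0,n]$. We bound that half by Hoeffding's inequality and the other by the uniform estimate, and get $q_n^\ph(x)\lesssim g_n(x-nv)$. \qed

\section{A hypercontractive estimate}

For potentials with finitely many values, the next lemma was proved by Junk (\cite{J23}), also by hypercontractivity. The general case is announced in \cite{JL26}.

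\begin{lemma}\label{lm:hyper}
If $\beta<\beta_c$, then $p>p_c$.
\end{lemma}

\begin{proof}
Fix $\beta'\in(\beta,\beta_c)$, and mark the corresponding objects with a prime. As a function of $\xi$, the centered variable $\zeta'-\zeta$ changes sign once, from negative to positive. If $f$ is differentiable and strictly convex, then $f'(\zeta)$ increases with $\xi$, so
$$
\av{f(\zeta')}-\av{f(\zeta)}>\av{f'(\zeta)(\zeta'-\zeta)}\ge0 .
$$
By dominated convergence, $F_\beta(u,r)=u^{-2}(\|1+uh\|_r-1)$ extends continuously to $[0,1]\times(1,2]$, with $F_\beta(0,r)=(r-1)\lambda/2$. The inequality above shows that $F_\beta(u,p_c)<F_{\beta'}(u,p_c)$ for every $u\in[0,1]$. By compactness and homogeneity, there are $1<r_-<p_c<r_+$ such that
$$
\|A+B\zeta\|_{r_+}\le\|A+B\zeta'\|_{r_-}\qquad\text{for all }A,B\ge0 .
$$

This extends by induction to polynomials with nonnegative coefficients that are affine in each of finitely many independent weights. Write such a polynomial as $A+B\zeta_1$, where $A$ and $B$ depend on the other weights. By the inequality above and Minkowski's integral inequality,
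$$
\|A+B\zeta_1\|_{r_+}\le\big\|\,\|A+B\zeta_1'\|_{L^{r_-}(\zeta_1')}\big\|_{r_+}\le\big\|\,\|A+B\zeta_1'\|_{r_+}\big\|_{L^{r_-}(\zeta_1')},
$$
and the induction hypothesis applies to the inner norm for each fixed $\zeta_1'$. In particular, $\|W_n\|_{r_+}\le\|W_n'\|_{r_-}$, which is bounded by Theorem~A(1).
\end{proof}

\end{document}
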